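\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\UU}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\vg}{\mathrm{v\!+\!g}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Cohomology of relatively definable subsets of stable completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
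We extend the sheaf cohomology of Cubides Kovacsics, Edmundo and Ye from definable subsets of a variety over a valued field to all relatively definable subsets of its stable completion. We prove the Eilenberg--Steenrod axioms, finiteness and invariance in any rank, without supports and without any topological hypothesis. For the intersection of a definable family of stable completions, this cohomology agrees with that of the induced site. As a consequence, over a complete algebraically closed field, the intersection of a definable family of compact semi-algebraic subsets of a Berkovich space has finitely generated cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an algebraic variety over an algebraically closed, non-trivially valued field $K$. The stable completion $\wh V$ of E. Hrushovski and F. Loeser \cite{HL} is a pro-definable set, so it has a natural class of first-order subsets, the \emph{relatively definable} ones. For $V=\mathbb A^n$, a point of $\wh V$ is a multiplicative seminorm on polynomials. A relatively definable set is then given by a first-order condition on the restriction of this seminorm to polynomials of bounded degree.

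Such a condition may quantify over polynomials, so this class is much larger than that of the sets $\wh X$ with $X\subseteq V$ definable. The points of a given radius in the line, or the points of the plane lying on no line, are examples. For curves these sets were described by P. Cubides Kovacsics and J. Poineau \cite{CP}. The retraction theorem \cite[Theorem 11.1.1]{HL} applies only to the sets $\wh X$.

P. Cubides Kovacsics, M. Edmundo and J. Ye \cite{CEY}, building on the o-minimal results of \cite{BF,EP}, attached a sheaf cohomology to each definable set $X\subseteq V\times\Gamma_\infty^m$. When $X$ is $\vg$-locally closed, they proved the homotopy axiom, together with finiteness and invariance for definably compact supports. They left finiteness and invariance without supports open \cite[Section 8]{CEY}.

We prove these statements for every relatively definable subset of the stable completion. Definable sets, viewed as sets of simple points, are a special case.

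\section{Main results}

\subsection{Cohomology theories}

Fix a non-trivially valued field $F$ of any rank and a variety $V$ over $F$. Let $A$ be a noetherian ring and $L$ a finitely generated $A$-module. Recall that the $\vg$-open subsets of a variety are the finite unions of finite intersections of sets $\{u\in U:|f(u)|<|g(u)|\}$, with $f,g$ regular on a Zariski open set $U$. Factors $\Gamma_\infty$ are handled by pulling back along the valuation.

\begin{defn}\label{def:site}
Let $Z$ be a relatively $F$-definable subset of $\wh{V\times\Gamma_\infty^m}$. A subset of $Z$ is \emph{$\vg$-open} if it has the form
\[
\{p\in Z:p^{\otimes k}\in\wh U\},
\]
where $k\geq1$ and $U\subseteq(V\times\Gamma_\infty^m)^k$ is $\vg$-open over $F$. These sets, with finite covers, form the \emph{$\vg$-site} of $Z$. Its cohomology is written $H^*(Z;-)$. Allowing only $k=1$ gives the \emph{induced site}, with cohomology $H^*_\ind(Z;-)$.
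\end{defn}

On the simple points of a definable set $X$, both sites are the site $X_{\vg}$ of \cite{CEY}. On $\wh X$, the induced site is their $\wh{\vg}$-site. Tensor powers are needed in general because the induced site cannot distinguish $\wh X$ from its simple points. With them, the spectrum of $Z$ is its full space of types, just as for definable sets.

A sheaf is \emph{constructible} if it is constant, with finitely generated stalk, on each piece of a finite partition into relatively definable sets. We call $Z$ a \emph{definable intersection} if $Z=\bigcap_{a\in D}\wh{X_a}$ for a definable family of arbitrary sets $X_a$, where $a$ ranges over a monster model. Every closed relatively definable subset of any $\wh X$ has this form (Remark \ref{rmk:closed}).

\begin{mthm}
For all relatively $F$-definable subsets $Z$ of $\wh{V\times\Gamma_\infty^m}$:
\begin{enumerate}
\item the Eilenberg--Steenrod axioms hold (Theorem \ref{thm:ES});
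\item $\bigoplus_qH^q(Z;\cF)$ is finitely generated for every constructible sheaf $\cF$ of $A$-modules (Theorem \ref{thm:finite}).
\end{enumerate}
If $F$ is algebraically closed, then moreover:
\begin{enumerate}\setcounter{enumi}{2}
\item the cohomology of every sheaf on $Z$ is invariant under algebraically closed valued extensions of $F$ (Theorem \ref{thm:inv});
\item if $Z$ is a definable intersection, then $H^*_\ind(Z;L)\simeq H^*(Z;L)$, and these groups vanish in degrees $>\dim V+m$ (Theorem \ref{thm:comp}).
\end{enumerate}
\end{mthm}

For sets of simple points, this removes local closedness and compact supports from the corresponding statements of \cite{CEY}, and answers their question. We use their finiteness theorem for definably compact semi-linear sets as an input. We do not treat o-minimal expansions of $\Gamma$. Example \ref{ex} shows that (2) fails for strict pro-definable sets, and that both assertions of (4) fail for general relatively definable sets.

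\subsection{Applications}

\noindent(I) Let $K$ be complete, algebraically closed and of rank one. The intersection of a definable family of compact semi-algebraic subsets of $V^\an$ need not be semi-algebraic. We show that its topological cohomology is finitely generated (Theorem \ref{thm:berk}).

\medskip\noindent(II) Betti numbers are bounded in every definable family of relatively definable sets (Theorem \ref{thm:fam}). In \cite[Section 8]{CEY} this is proved for locally closed definable sets and compact supports.

\subsection{Layout of the article}

Section \ref{sec:site} describes the spectrum of the $\vg$-site in terms of places. Section \ref{sec:flow} constructs homotopies which commute with places and which increase seminorms. It follows the scheme of \cite{HL}, alternating inflation and relative curve homotopies; monotonicity is familiar from the retractions of V. Berkovich \cite{Ber}. As these two properties are not in the statement of \cite[Theorem 11.1.1]{HL}, we give a complete construction. Section \ref{sec:fin} proves finiteness and invariance, and Section \ref{sec:comp} compares the two sites. The last two sections contain the applications.

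\section{A site on relatively definable sets}\label{sec:site}

\subsection{Preliminaries}

We work in a monster model $\UU$ of ACVF, with imaginaries. A \emph{model} is a small algebraically closed subfield containing $F$. Points and coefficients range over $\UU$ unless a field is specified. We write the valuation multiplicatively. The valuation ring is $\cO$, and $I=|\cO|=[0,1]$ corresponds to $[0,\infty]\subseteq\Gamma_\infty$. By quantifier elimination, the values $|g(c)|$ for $g\in F[x]$ determine the type of $c$ over $F$ together with any small set of values.

On a vector space $H$ with a fixed basis of size $r$, a \emph{seminorm} will mean a function
\[
N_w(v)=\max_j|(wv)_j|,\qquad w\in\mathrm M_r(\cO).
\]
Seminorms form a definable set. Each seminorm $N$ is \emph{diagonal} in some basis $e$, meaning that $N(\sum c_ie_i)=\max|c_i|N(e_i)$. The basis can be chosen adapted to a given flag, and over any model over which the data are defined. We write $H_d$ for the space of polynomials of degree $\leq d$ in $n$ variables, with its monomial basis.

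\begin{fact}[{\cite[Chapters 2, 3 and 5]{HL}, \cite{HHM}}]\label{fact:hat}
\leavevmode
\begin{enumerate}
\item The points of $\wh{\cO^n}$ are the multiplicative functions $p$ on polynomials, with $p(1)=1$, whose restriction $p_d$ to each $H_d$ is a seminorm. A relatively definable set $Z$ is given by a definable condition on some $p_d$. All its images $Z_d=\{p_d:p\in Z\}$ are definable, uniformly in families.
\item Let $p$ be defined over a model $E$, and let $c\models p|E$. Then $E(c)^\alg$ has the same value group as $E$. For every point $q$ defined over $E(c)^\alg$, in particular every simple point, there is a unique point defined over $E$ whose restriction to $E$ is $q|E$.
\end{enumerate}
\end{fact}

If $q=k(c)$ for a pro-definable map $k$ over $E$, the point given by (2) is written $\int k(x)\,dp(x)$. It depends pro-definably on $p$.

We write $p\leq_dq$ if $p(g)\leq q(g)$ for all $g\in H_d$, and $p\leq q$ if this holds for all $d$. The generic type of the closed polydisc with centre $a$ and polyradius $\rho\in I^n$ is $\eta_{a,\rho}$; zero radii are allowed.

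Several other objects will be regarded as points of stable completions of polydiscs. A tuple in $\cO$ is a simple point. A value $t\in I$ is identified with $\eta_{0,t}$. A seminorm $N=N_w$ is identified with the image $\eta_N$ of $\eta_{0,1}^{\otimes r}$ under $z\mapsto zw$; this point restricts to $N$ on linear forms. A finite tuple of points is identified with their tensor product.

For a point $\beta$ of a spectral space, $\gen(\beta)$ denotes the set of its generizations.

\begin{fact}\label{fact:spec}
\leavevmode
\begin{enumerate}
\item A map of spectral spaces is spectral if and only if it is continuous for the constructible topologies and preserves specializations.
\item Cohomology commutes with cofiltered limits of spectral spaces and with filtered colimits of sheaves. In particular $(R^q\pi_*\cF)_\beta=H^q(\pi^{-1}\gen(\beta);\cF)$ for a spectral map $\pi$.
\item If each point has a unique closed specialization, then restriction to the subspace of closed points is an isomorphism on the cohomology of every sheaf \cite{CC}.
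\item The cohomology of every sheaf vanishes above the Krull dimension \cite{Sch}.
\end{enumerate}
\end{fact}

\subsection{The spectrum}

\begin{lem}\label{lem:morley}
Let $p\in\wh{\cO^n}$ and an $r$-dimensional space $H$ of polynomials be defined over a model $E$. If $(c_1,\dots,c_r)\models p^{\otimes r}|E$, then $p(g)=\max_j|g(c_j)|$ for all $g\in H(\UU)$.
\end{lem}

\begin{proof}
Diagonalize $p|_H$ over $E$ with weights in $\{0,1\}$. The basis vectors of weight $0$ vanish at every $c_j$. Let $e_1,\dots,e_s$ be the others. The residue of $(e_i(c_j))_i$ lies in no linear hyperplane defined over the residue field of $E(c_1,\dots,c_{j-1})$. Hence $(e_i(c_j))_{i,j\leq s}\in\mathrm{GL}_s(\cO)$, and the formula follows.
\end{proof}

Definition \ref{def:site} also makes sense for $F$-type-definable sets $Z$. Let $S(Z)$, or $S_F(Z)$, be the space of types $\tp(p/F)$ with $p\in Z$, with the topology generated by the $\vg$-open sets. By Lemma \ref{lem:morley}, applied in charts, $\tp(p/F)\mapsto p^{\otimes\omega}|F$ is injective. It identifies $S(Z)$ with a pro-constructible subspace of the limit of the spectra of the powers of $V\times\Gamma_\infty^m$.

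Thus $S(Z)$ is spectral, its constructible subsets are the relatively $F$-definable ones, and it is the spectrum of the $\vg$-site. The spectrum of the induced site is its image under the spectral map
\[
\lambda\colon\tp(p/F)\longmapsto p|F.
\]
We identify sheaves on these sites with sheaves on their spectra.

\begin{nrmk}[Reduction to the polydisc]\label{rmk:red}
Choose $c\in F$ with $0<|c|<1$. The line is covered by $\{|cx|<1\}$ and $\{|x|>|c|\}$, which embed in $\cO$ by $cx$ and $c/x$. The same applies to $\Gamma_\infty$. So $V\times\Gamma_\infty^m$ has a finite open cover by definable subsets of sets $\cO^n\times I^m$.

The map $\wh{\cO^{n+m}}\to\wh{\cO^n}\times I^m$ has the section $(p,\gamma)\mapsto p\otimes\eta_{0,\gamma}$. This section is a morphism of induced sites \cite[Section 5.4]{CEY}. It commutes with tensor powers, so it is also a morphism of $\vg$-sites. For both sites, a subset of $\wh{\cO^n}\times I^m$ is therefore a retract of its preimage.

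By the spectral sequence of a finite open cover, it suffices to prove finiteness, and to compare the two sites, for $Z\subseteq\wh{\cO^n}$. These reductions preserve definable intersections.
\end{nrmk}

\subsection{Places}

The following description of specializations adapts those of \cite{HK} and \cite[Chapter 9]{HL}.

A \emph{place} of a model $E$ over $F$ is given by convex subgroups $\Delta^-\subseteq\Delta^+$ of $|E^\times|$ such that $|F^\times|\subseteq\Delta^+$ and $|F^\times|\cap\Delta^-=\{1\}$. Let $E'$ be the residue field of the valuation $E^\times\to|E^\times|/\Delta^+$, valued in $\Delta^+/\Delta^-$. It is again a model. We get maps $\cO(E)\to\cO(E')$ and $I(E)\to I(E')$, denoted by a prime. They respect the algebraic operations, absolute values and weak inequalities.

Put $(N_w)'=N_{w'}$. This is well defined, being characterized by $N'(v')=N(v)'$ for integral vectors $v$. Applying it to each $p_d$ sends $p\in\wh{\cO^n}(E)$ to a point $p'\in\wh{\cO^n}(E')$. If $c\models p|E$, the same convex subgroups define a place of $E(c)^\alg$, and
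\begin{equation}\label{eq:place}
c'\models p'|E'.
\end{equation}
Hence places commute with tensor products, with integral polynomial maps, and with the identifications made above. They preserve $\leq_d$.

\begin{defn}
An $F$-pro-definable map $\phi\colon D\to D_1$ between type-definable sets is \emph{natural} if $\phi(p')=\phi(p)'$ whenever a place sends $p\in D(E)$ to a point $p'\in D(E')$. A \emph{natural homotopy} is a finite concatenation of natural maps $D\times I\to D_1$.
\end{defn}

By \eqref{eq:place}, if $k(p,x)$ is natural, then so is $(p,q)\mapsto\int k(p,x)\,dq(x)$, wherever it is defined.

\begin{lem}\label{lem:values}
Let $\gamma$ and $\delta$ be families in $I(E)$ and $I$ with the same index set. Suppose that each weak inequality between monomials with coefficients in $|F|$ which holds for $\gamma$ also holds for $\delta$. Then some place of $E$ satisfies $\gamma'\equiv_F\delta$. One such place factors through all the others.
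\end{lem}

\begin{proof}
Let $G$ be the group generated by $|F^\times|$ and the $\gamma_i$ with $\delta_i\neq0$. By hypothesis, $\gamma_i\mapsto\delta_i$ defines an order-preserving homomorphism $\theta$ on $G$ fixing $|F^\times|$. Also $\gamma_i<G$ whenever $\delta_i=0$. Take for $\Delta^+$ the convex hull of $G$, and for $\Delta^-$ the largest convex subgroup meeting $G$ in $\ker\theta$. This place has the required property. Any other such place satisfies $\Delta_1^-\subseteq\Delta^-\subseteq\Delta^+\subseteq\Delta_1^+$.
\end{proof}

\begin{lem}\label{lem:spec}
Let $D\subseteq\wh{\cO^n}$ be type-definable over $F$.
\begin{enumerate}
\item For $p\in D(E)$ and $\beta\in S(D)$, the type of $p$ specializes to $\beta$ if and only if some place of $E$ sends $p$ to a realization of $\beta$. One such place then factors through all the others.
\item A natural map $\phi$ on $D$ induces a spectral map. The map $\tp(p/F)\mapsto\tp(p,c/F)$, where $c\models\phi(p)|E$, is also spectral.
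\item If $D$ is stable under places, then $\lambda(S(D))$ is closed in $S(\cO^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma \ref{lem:values} to the values $p^{\otimes k}(g)$, for all $k$ and all polynomials $g$ over $\cO(F)$. Part (2) follows from (1), \eqref{eq:place} and Fact \ref{fact:spec}(1). For (3), the image is pro-constructible. It is stable under specialization by \eqref{eq:place} and by (1) applied to a realization of $p|E$.
\end{proof}

A proper specialization of $\tp(c/F)$ lowers the rational rank of $|F(c)^\times|/|F^\times|$. By Abhyankar's inequality, $S(V\times\Gamma_\infty^m)$ therefore has Krull dimension at most $\dim V+m$; compare \cite[Section 6.1]{CEY}. Fact \ref{fact:spec}(4) now gives, for every $Z$ and every sheaf $\cF$ on its induced site,
\begin{equation}\label{eq:cd}
H^q_\ind(Z;\cF)=0\qquad\text{for }q>\dim V+m.
\end{equation}

\subsection{Base change and the Eilenberg--Steenrod axioms}

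\begin{lem}[Base change]\label{lem:bc}
Let $\pi\colon D_1\to D$ be natural. Suppose that, for $p\in D_1$, every place sending $\pi(p)$ into $D$ sends $p$ into $D_1$. Then $(R^q\pi_*\cF)_\beta=H^q(\pi^{-1}(\beta);\cF)$ for all sheaves $\cF$ on $S(D_1)$ and all $\beta\in S(D)$.
\end{lem}

\begin{proof}
Let $\tp(p/F)\in\pi^{-1}\gen(\beta)$. Among the places sending $\pi(p)$ to a realization of $\beta$, take the one which factors through all the others. It gives a specialization of $\tp(p/F)$ in the fibre, to which every other specialization in the fibre specializes. So each point of $\pi^{-1}\gen(\beta)$ has a unique closed specialization in that space, and it lies in the fibre. Apply Fact \ref{fact:spec}(2) and (3).
\end{proof}

\begin{thm}\label{thm:ES}
Let $Z$ be type-definable over $F$, let $J\subseteq I$ be an $F$-definable closed interval, and let $\pi\colon Z\times J\to Z$ be the projection. Then $\cF\simeq R\pi_*\pi^{-1}\cF$ for every sheaf $\cF$ on $Z$. The $\vg$-cohomology satisfies the Eilenberg--Steenrod axioms.
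\end{thm}

\begin{proof}
The first assertion is local, so Lemma \ref{lem:bc} applies. The topology of $S(Z\times J)$ is generated by the inequalities $p^{\otimes k}(f)t^i<p^{\otimes k}(g)t^j$. Hence the fibre over $\tp(p/F)$ is the o-minimal spectrum of $J$ over the divisible group generated by the non-zero values $p^{\otimes k}(f)$. This space is connected and acyclic for constant coefficients \cite[Section 6.1]{CEY}, which proves the first assertion.

Thus $\pi^*$ is an isomorphism, and both end sections induce its inverse. This is the homotopy axiom, and it passes to pairs by the five lemma. Exactness, excision and dimension are general properties of sheaf cohomology on the spectra, as in \cite[Section 6.1]{CEY}.
\end{proof}

\section{Monotone natural homotopies}\label{sec:flow}

We first lift polydiscs along finite-to-one maps. The lift is characterized by weak inequalities, and this makes it natural.

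\subsection{Lifting polydiscs}

A \emph{finite pair} $(X,\pi)$ consists of a set $X\subseteq\cO^n$ defined by a finite conjunction of inequalities $|f|\leq|g|$, and a polynomial map $\pi\colon X\to\cO^n$ with integral coefficients and finite fibres. Put
\[
Q(y,\rho)=\{q\in\wh X:\pi_*q=\eta_{y,\rho}\}.
\]

\begin{lem}\label{lem:incomp}
If $q_1,q_2\in\wh X$ satisfy $\pi_*q_1=\pi_*q_2$ and $q_1\leq q_2$, then $q_1=q_2$.
\end{lem}

\begin{proof}
Over a model $E$ of definition, choose $c_j\models q_j|E$ with $\pi(c_1)=\pi(c_2)=y$. Both tuples are algebraic over $E(y)$. Clearing denominators gives $|g(c_1)|\leq|g(c_2)|$ for $g\in E(y)[x]$. So $c_2\mapsto c_1$ defines a homomorphism of fields $E(y)[c_2]\to E(y)[c_1]$ which does not increase absolute values. Applying this to inverses shows that it preserves them.
\end{proof}

The next lemma is a uniform version of separation results in \cite{Duc} and \cite[Chapter 8]{HL}.

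\begin{lem}\label{lem:sep}
Let $(X,\pi)$ range over a definable family of finite pairs. The sets $Q(y,\rho)$ are finite, and their images under $q\mapsto q_d$ are uniformly definable for each $d$. There is $d_0$ such that $q\mapsto q_{d_0}$ is injective on all of them.
\end{lem}

\begin{proof}
Let $k$ bound the size of the fibres. Let $E$ be a model of definition of $X,\pi,y,\rho$, and let $z\models\eta_{y,\rho}|E$. By Fact \ref{fact:hat}(2), the points of $Q(y,\rho)$ defined over $E$ correspond to the types over $E$ of the elements of $\pi^{-1}(z)$. As $E$ may be enlarged, $Q(y,\rho)$ has at most $k$ points. All of them are therefore defined over $E$.

A seminorm $N$ differs from all the $q_d$ if and only if there are $g_1,\dots,g_k\in H_d$ such that, for generic $z$, each $x\in\pi^{-1}(z)$ satisfies $|g_j(x)|\neq N(g_j)$ for some $j$. This is a definable condition.

Suppose that no $d_0$ exists. For each $d$ we get a model $E_d$, a generic point $z_d$ of a polydisc over $E_d$, and two preimages $x_d,\tilde x_d$ of $z_d$. These have different types over $E_d$, although $|g(x_d)|=|g(\tilde x_d)|$ for $g\in H_d(E_d)$. Write $E_d(z_d)=E_d(u_d)$, with $u_d$ generic in a unit polydisc. We may assume that its dimension is independent of $d$. Let $\Lambda_d$ be the henselization of $E_d(u_d)$.

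Take non-principal ultraproducts $E,u,x,\tilde x,\Lambda^*$ of these data. Then $u$ is generic in the unit polydisc over $E$. Let $\Lambda\subseteq\Lambda^*$ be the henselization of $E(u)$. Its residue field is relatively algebraically closed in that of $\Lambda^*$: a rational function which is a root of a non-zero polynomial with coefficients of bounded degree has bounded degree. Its value group is divisible. By the stability theorem \cite{Kuh}, a rational function field with the Gauss valuation over an algebraically closed field is defectless. So $\Lambda$ has no proper immediate algebraic extension, and is therefore relatively algebraically closed in $\Lambda^*$.

The tuples $x,\tilde x$ are algebraic over $E(u)$ and have the same type over it. They are thus conjugate over $\Lambda$, and hence over $\Lambda^*$. Conjugacy of algebraic tuples of bounded degree is a first-order property. So $x_d$ and $\tilde x_d$ are conjugate over $\Lambda_d$ for almost all $d$, and have the same type over $E_d$. This is a contradiction.
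\end{proof}

Fix a finite pair over $F$. For a set $\cG$ of polynomials over $F$, call $(x,\rho)\in X\times I^n$ \emph{$\cG$-generic} if $|G(\pi(x))|=\eta_{\pi(x),\rho}(G)$ for all $G\in\cG$. Call it \emph{generic} if this holds for all polynomials over $F$.

\begin{lem}\label{lem:lift}
Given $d$ and a finite set $\cP\subseteq F[x]$, there are $e\geq\max(d,d_0)$ and a finite set $\cG$ such that:
\begin{itemize}
\item[$(*)$] for every $\cG$-generic $(x,\rho)$, exactly one $q\in Q(\pi(x),\rho)$ satisfies $x\leq_eq$, and this point satisfies $q(g)=|g(x)|$ for $g\in\cP$.
\end{itemize}
Whenever $(*)$ holds, the map $\psi(x,\rho)=q$ is natural, and $x\leq\psi(x,\rho)$ for generic $(x,\rho)$.
\end{lem}

\begin{proof}
Let $(x,\rho)$ be generic, put $y=\pi(x)$, and let $b$ be the polydisc with centre $y$ and polyradius $\rho$. Choose a model $E_0$ over which $y,\rho$ are defined, and $z\models\eta_{y,\rho}|E_0$. By genericity, some automorphism fixing $F$ and $\rho$ sends $z$ to $y$. It fixes $b$, since both points are centres of $b$. Let $E$ be the image of $E_0$. Then $b$ is defined over $E$, and $y$ is generic in $b$ over $E$.

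Hence $x\models q|E$ for some $q\in Q(y,\rho)$. This gives $q(g)=|g(x)|$ on $E[x]$. Since each $q_e$ is diagonal over $E$, it also gives $x\leq q$. If $\tilde q\in Q(y,\rho)$ satisfies $x\leq\tilde q$, then $q\leq\tilde q$, because both are defined over $E$. So $q=\tilde q$ by Lemma \ref{lem:incomp}.

For $e\geq d_0$, consider the set of $(x,\rho)$ for which two distinct points $q\in Q(\pi(x),\rho)$ satisfy $x\leq_eq$. These sets are definable and decrease with $e$. As $Q(\pi(x),\rho)$ is finite, no generic pair lies in all of them. By compactness, one of them contains no generic pair. For this $e$, the conclusion of $(*)$ is a definable condition satisfied by all generic pairs. A second use of compactness gives $\cG$.

The map $\psi$ is pro-definable by Lemma \ref{lem:sep}. A place maps $Q(y,\rho)$ into $Q(y',\rho')$ and preserves $\leq_e$. Uniqueness then gives $\psi(x,\rho)'=\psi(x',\rho')$. The last assertion also follows from uniqueness, by the generic case above.
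\end{proof}

\subsection{The homotopy}

\begin{thm}\label{thm:flow}
Given $d$ and a finite set $\cP\subseteq F[x]$, there is a natural homotopy $h$ from the inclusion $\cO^n\to\wh{\cO^n}$ to a map $\Phi$, such that:
\begin{enumerate}
\item $h(x,t)(g)=|g(x)|$ for $g\in\cP$;
\item $x\leq_dh(x,t)$;
\item $\Phi$ takes values in $\Upsilon=\bigcup_{\gamma\in I^n}Q(0,\gamma)$, for some finite pair over $F$.
\end{enumerate}
Suppose that $F=F_0(w)$, with $F_0$ non-trivially valued, and that $\cP\subseteq F_0[w,x]$. Then $h$ belongs to an $F_0$-pro-definable family $(h_v)$, indexed by an $F_0$-definable set containing $w$, in which each $h_v$ has these properties over $F_0(v)$ for $\cP(v,\cdot)$.
\end{thm}

By (1) and quantifier elimination, we can require $h$ to preserve finitely many given $F$-definable sets.

\begin{proof}
Consider a finite pair with $\pi=(x_1,\dots,x_i,f_{i+1},\dots,f_n)$. Call $q\in\wh X$ \emph{$i$-reduced} if
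\[
\pi_*q=\nu\otimes\eta_{0,\gamma}\qquad\text{for some }\nu\in\wh{\cO^i}\text{ and }\gamma\in I^{n-i}.
\]
By descending induction on $i$, we construct such a pair, and a natural homotopy which satisfies (1) and (2) and ends in $i$-reduced points. Changes of coordinates in $\mathrm{GL}_n(\cO(F))$ are allowed. For $i=n$, take $X=\cO^n$ and the constant homotopy. The case $i=0$ is the theorem. Suppose the construction is done for some $i>0$.

\smallskip\emph{The basic move.}
Apply Lemma \ref{lem:lift}, and expand the elements of $\cG$ in the last $n-i$ variables. Let $\cG_1\subseteq\cO(F)[x_1,\dots,x_i]$ consist of the non-zero coefficients, suitably rescaled. Let $C\subseteq\cO^i$ be $F$-definable, and let $\rho\colon C\times I\to I^i$ be a natural map with $\rho(a,0)=0$ and
\begin{equation}\label{eq:move}
\eta_{a,\rho(a,t)}(k)=|k(a)|\qquad\text{for all }k\in\cG_1.
\end{equation}
For an $i$-reduced point $q$ with $\nu\in\wh C$, put
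\[
q^t=\int\psi\bigl(c,(\rho(c_1,\dots,c_i,t),\gamma)\bigr)\,dq(c).
\]
The argument of $\psi$ is $\cG$-generic. Indeed, for $c\models q|E$, the last $n-i$ coordinates of $\pi(c)$ realize $\eta_{0,\gamma}$ over $E(c_1,\dots,c_i)$, so the required equalities reduce to \eqref{eq:move}.

The point $q^t$ is natural in $(q,t)$, agrees with $q$ on $\cP$, and satisfies $q\leq_dq^t$. It is $i$-reduced, with the same $\gamma$ and with
\[
\nu^t=\int\eta_{a,\rho(a,t)}\,d\nu(a).
\]
For $t=0$ the argument of $\psi$ is generic, so $q\leq q^0$. Lemma \ref{lem:incomp} gives $q^0=q$. We can thus prolong our homotopy by this move. We do so twice.

\smallskip\emph{Inflation.}
Let $g=x_1\prod_{k\in\cG_1}k$. Take $C=\cO^i$, and take all radii equal to $t|g(a)|$. Condition \eqref{eq:move} holds because $|g(a)|\leq|k(a)|$ and $k$ has integral coefficients.

Let $u\in\cO(F)[x_1,\dots,x_i]$ have Gauss norm $1$ and degree at most $s$, where $s\geq1$. At the generic point of the polydisc of radius $|g(a)|$ around $a$, we have $|g|=|g(a)|$. There we also have $|u|\geq|g(a)|^s$, since some Taylor coefficient of $u$ at $a$ is a unit. So, for every such $u$ and $s$, the point $\nu$ obtained at the end of this move concentrates on
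\begin{equation}\label{eq:C}
\{a\in\cO^i:|g(a)|^s\leq|u(a)|\}.
\end{equation}

\smallskip\emph{The curve homotopy.}
As $\cO(F)$ is infinite, we can change the first $i$ coordinates so that the coefficient of $x_i^{\deg g}$ in $g$ is a constant $\kappa\neq0$. Apply Lemma \ref{lem:lift} again in these coordinates, obtaining a set $\cG_2$ in place of $\cG_1$. Put $f=x_i\,g\prod_{k\in\cG_2}k$. Let $u(x_1,\dots,x_{i-1})$ be the leading coefficient of $f$ in $x_i$, rescaled to have Gauss norm $1$. Let $C$ be the corresponding set \eqref{eq:C}.

For $a\in C$, write $f_a=f(a_1,\dots,a_{i-1},\cdot)$, and let $\tau(a)\in I$ be the distance from $a_i$ to the zero set of $f_a$. We check that $\tau$ is natural. Since $g$ divides $f$, we have $\tau(a)^{\deg g}\leq|g(a)/\kappa|$. So if $g(a')=0$, both $\tau(a)'$ and $\tau(a')$ vanish. If $g(a')\neq0$, then $u(a')\neq0$. The place then carries the factorization of $f_a$ into linear factors to that of $f_{a'}$, and again $\tau(a)'=\tau(a')$.

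Take $\rho(a,t)=(0,\dots,0,t\tau(a))$. Every factor of $f$ has the same absolute value at $\eta_{a,\rho(a,t)}$ as at $a$. This gives \eqref{eq:move} for $\cG_2$, and shows that $\nu^t$ stays in $\wh C$.

At $t=1$ the disc around $a_i$ contains a zero of $f_a$, so $f_a$ maps its generic point to $\eta_{0,|f(a)|}$. The end points are therefore $(i-1)$-reduced for
\[
X\cap(C\times\cO^{n-i}),\qquad(x_1,\dots,x_{i-1},f,f_{i+1},\dots,f_n).
\]
This is a finite pair. Indeed, where $u\neq0$ the polynomial $f$ is non-constant in $x_i$, and where $u=0$ the coordinate $x_i$ is one of the finitely many roots of $g$. The induction is complete.

\smallskip\emph{Uniformity.}
The construction depends on finitely many integers, polynomials and matrices. It uses only the following properties of them: the product formulas, integrality of coefficients, the stated leading coefficients and Gauss norms, invertibility of the matrices over $\cO$, finiteness of fibres, and $(*)$. By Lemma \ref{lem:sep}, with $d_0$ chosen for the whole family, these are definable conditions on $w$. On the set where they hold, the same formulas define $h_v$.
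\end{proof}

\subsection{Points with a prescribed seminorm}

Call a seminorm \emph{split} if it is diagonal in a basis defined over $F^\alg$. A split seminorm is the largest seminorm with its values on that basis. So two split seminorms which agree on $H(F^\alg)$ are equal. The next lemma is a form of \cite[Lemma 6.2.2]{HL}.

\begin{lem}\label{lem:split}
A seminorm which is algebraic over $F$ and a tuple $\gamma$ of values is split. In particular, $q_d$ is split for all $q\in\Upsilon$ and all $d$.
\end{lem}

\begin{proof}
We first show that a closed ball $b$ algebraic over $F\gamma$ meets $F^\alg$. If not, saturation gives a strictly larger ball disjoint from $F^\alg$. All its points have the same type over $F^\alg\gamma$, so $b$ has infinitely many conjugates.

Now let $N$ be as in the statement. By induction on the dimension, $N$ is diagonal on a coordinate hyperplane $H'$ in an $F^\alg$-basis $e_1,\dots,e_{r-1}$. Take $e\in H(F)\setminus H'$. The vectors $v\in H'$ minimizing $N(e-v)$ form a product of closed balls and lines in this basis. Each factor is algebraic over $F\gamma$, so some minimizer $v$ is defined over $F^\alg$. Then $e_1,\dots,e_{r-1},e-v$ diagonalizes $N$.
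\end{proof}

For an $F$-definable seminorm $N$ on $H_d$, put
\[
Y_N=\{p\in\wh{\cO^n}:p_d=N\},\qquad
Y^\circ_N=\{x\in\cO^n:|g(x)|=N(g)\text{ for all }g\in H_d(F^\alg)\}.
\]

\begin{prop}\label{prop:fibre}
Let $h$ be as in Theorem \ref{thm:flow}, for the degree $d$, and preserving the definable set $\{x:|g(x)|\leq N(g)\text{ for all }g\in H_d\}$. For $x\in Y_N^\circ$, each $h(x,t)$ concentrates on $Y_N^\circ$, and $\Phi(x)\in Y_N$. The map $\lambda\colon S(Y_N)\to S(Y_N^\circ)$ is surjective and is a homotopy equivalence.
\end{prop}

\begin{proof}
As $N$ is split, $Y_N^\circ$ is contained in the preserved set. For $x\in Y_N^\circ$ and $g\in H_d(F^\alg)$ we thus have
\[
N(g)=|g(x)|\leq h(x,t)(g)\leq N(g).
\]
This proves the assertion on $h(x,t)$. Since $\Phi(x)_d$ is split, it equals $N$.

We may put any finite subset of $F[x]$ into $\cP$. By compactness, some $p\in Y_N$ therefore satisfies $p(g)=|g(x)|$ for all $g\in F[x]$. So $\lambda$ is surjective.

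The homotopy $\lambda h$ joins the identity of $S(Y_N^\circ)$ to $\lambda\Phi$. For $p\in Y_N(E)$, the point $\int h(x,t)\,dp(x)$ stays in $Y_N$, since its restriction to $H_d$ lies between $p_d$ and $N$. If $c\models p|E$, then $\Phi(c)$ is algebraic over $F$ and values of $E$, so it is defined over $E$. Hence $\int\Phi\,dp=\Phi(c)$. This homotopy therefore joins the identity of $S(Y_N)$ to $\Phi\lambda$.
\end{proof}

\begin{nrmk}
If $F$ is algebraically closed, every non-empty relatively $F$-definable set $Z\subseteq\wh{\cO^n}$ has an $F$-point. Indeed, choose $N\in Z_d(F)$ for large $d$. The $F$-definable set $\{x:\Phi(x)\in Y_N\}$ is non-empty, so it has an $F$-point. The sites of Definition \ref{def:site} may thus be read on $Z(F)$, as in \cite{CEY}.
\end{nrmk}

\section{Finiteness and invariance}\label{sec:fin}

We first reduce invariance to finiteness. We then prove finiteness for semi-linear sets, for definable sets, and for relatively definable sets. Finite generation always refers to the sum over all degrees.

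\subsection{Change of model}

\begin{lem}\label{lem:transfer}
Let $K$ be algebraically closed and $Z$ relatively $K$-definable. For a model $K'\supseteq K$, let $\mathcal H(K')$ be the cohomology of $Z$ over $K'$ with coefficients in $L$, for either one of the two sites. Then $\mathcal H(K)\to\mathcal H(K')$ is injective. If all the modules $\mathcal H(K')$ are finitely generated, it is bijective.
\end{lem}

\begin{proof}
The spectrum of a lattice is the limit of the spectra of its finite sublattices. So a class $c_b$ is described by finitely many open sets, defined with a parameter $b$, and a class on the spectrum of the lattice they generate. By Fact \ref{fact:hat}(1), the isomorphism type of this lattice with its generators is a definable condition on $b$.

An equation $c_b=0$ or $c_b=c_{b'}$ holds if and only if it holds for some larger finite lattice. It is thus expressed by a disjunction of formulas over $K$, the same in every model. Injectivity follows from model completeness.

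Now fix a class $c_b$ over $K'$. Take a Morley sequence $(b_i)$ of a coheir of $\tp(b/K)$, whose length is a cardinal greater than $|A|+\aleph_0$. By finite generation over a model containing it, $c_{b_i}=c_{b_j}$ for some $i<j$. Since $\tp(b_j/Kb_i)$ is finitely satisfiable in $K$, we have $c_{b_i}=c_a$ for some tuple $a$ in $K$. As $b\equiv_Kb_i$, also $c_b=c_a$.
\end{proof}

\subsection{Semi-linear sets}

For $W\subseteq I^k$, the space $S_F(W)$ is the o-minimal spectrum of $W$ over the divisible hull $\Gamma$ of $|F^\times|$. If $W$ is closed, its cohomology is finitely generated by \cite[Section 6.2]{CEY}. We reduce to this case using infinitesimal neighbourhoods, a standard device in real algebraic geometry; compare \cite{GV}.

\begin{prop}\label{prop:lin}
For every definable $W\subseteq I^k$, the module $H^*(W;L)$ is finitely generated.
\end{prop}

\begin{proof}
Choose finitely many monomials, including $0$ and with coefficients in $I$, such that $W$ is a Boolean combination of inequalities between them. Each point determines a total preorder on these monomials. We prove that $H^*(W\cap C;L)$ is finitely generated for every closed definable $C\subseteq I^k$, over every divisible extension of $\Gamma$. The proof is by induction on the number of preorders realized in $C$. We continue to call the base group $\Gamma$.

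Let $R$ be a preorder realized in $C$ which is maximal under inclusion. The set $B$ of points of $C$ realizing $R$ is defined in $C$ by the inequalities $f\leq g$ for $(f,g)\in R$. So $B$ is closed. Either $B\subseteq W$ or $B\cap W=\emptyset$.

Adjoin to $\Gamma$ an element $\rho^*<1$ infinitesimally close to $1$, and an element $\delta^*$ with $0<\delta^*<\Gamma$. These conditions determine a complete type. Let $\Gamma^*$ be the divisible group so generated.

\smallskip\emph{Case 1: $B\subseteq W$.}
For $0<\rho,\delta<1$, put
\begin{align*}
B_{\rho,\delta}&=\{t\in C:\rho f\leq\max(g,\delta)\text{ for all }(f,g)\in R\},\\
C_{\rho,\delta}&=\{t\in C:\rho f\geq\max(g,\delta)\text{ for some }(f,g)\in R\}.
\end{align*}
These closed sets cover $C$, and the second is disjoint from $B$. Write $B^*$ and $C^*$ for them when $(\rho,\delta)=(\rho^*,\delta^*)$.

Consider a type over $\Gamma$ lying in $B_{\rho,\delta}$ for all $\rho,\delta$ in $\Gamma$. Its unique closed specialization is obtained by sending values below $\Gamma$ to $0$, and ratios infinitesimally close to $1$ to $1$. This specialization lies in $B$. Fact \ref{fact:spec}(2) and (3) give
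\[
\varinjlim_{\rho,\delta\in\Gamma}H^*(W\cap B_{\rho,\delta};L)=H^*(B;L).
\]
By Lemma \ref{lem:transfer}, the cohomology of $W\cap C$ over $\Gamma$ injects into its cohomology over $\Gamma^*$. Its restriction to $W\cap B^*$ factors through the displayed colimit, so it has finitely generated image. By induction, $W\cap C^*$ and $W\cap B^*\cap C^*$ have finitely generated cohomology. We conclude by the Mayer--Vietoris sequence over $\Gamma^*$.

\smallskip\emph{Case 2: $B\cap W=\emptyset$.}
The open sets $\{g<f\}$, for $(f,g)\in R$, cover $W\cap C$. So it suffices to treat
\[
W_1=W\cap C\cap\bigcap_{(f,g)\in R_1}\{g<f\},\qquad\emptyset\neq R_1\subseteq R.
\]
On $W_1$, the functions $r=\max_{R_1}g/f$ and $s=\min_{R_1}f$ are continuous, with $r<1$ and $s>0$. For $\rho_0,\delta_0<1$ in $\Gamma$, consider
\[
\{(t,\rho,\delta):t\in W_1,\ \max(r(t),\rho_0)\leq\rho<1,\ 0<\delta\leq\min(s(t),\delta_0)\}.
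\]
Its projection to $W_1$ has a continuous definable section, so it is injective on cohomology. As $\rho_0,\delta_0$ vary, the spectra of these sets intersect in the spectrum over $\Gamma^*$ of $W\cap C_1$, where
\[
C_1=\{t\in C:g\leq\rho^*f\text{ and }f\geq\delta^*\text{ for all }(f,g)\in R_1\}.
\]
Thus $H^*(W_1;L)$ injects into $H^*(W\cap C_1;L)$. The set $C_1$ is closed and disjoint from $B$, so the induction hypothesis applies.
\end{proof}

\subsection{Definable and relatively definable sets}

\begin{prop}\label{prop:def}
For every $F$-definable $W\subseteq\cO^n$, the module $H^*(W;L)$ is finitely generated.
\end{prop}

\begin{proof}
Take a homotopy as in Theorem \ref{thm:flow} preserving $W$. The identity of $S(W)$ is homotopic to $\lambda\Phi$, which factors through $S(\Upsilon\cap\wh W)$. By Proposition \ref{prop:lin}, it suffices to identify $S(\Upsilon)$ with the spectrum of a definable subset of some $I^k$.

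By Lemma \ref{lem:split} and compactness, some finite set $\mathcal B\subseteq F^\alg[x]$ contains a diagonalizing basis of $q_{d_0}$ for every $q\in\Upsilon$. Enlarge $\mathcal B$ so that it contains the coordinates of $\pi$ and is stable under the valued automorphisms of $F^\alg/F$. By Lemma \ref{lem:sep}, a point of $\Upsilon$ is determined by its values on $\mathcal B$.

Write $q\sim\tilde q$ if their values on $\mathcal B$ differ by the permutation induced by such an automorphism. This relation is relatively definable, and it implies $q\equiv_F\tilde q$. By quantifier elimination, it holds whenever $q$ and $\tilde q$ agree on $F[x]$. By compactness, it holds whenever they agree on certain $g_1,\dots,g_k\in\cO(F)[x]$.

The natural map $q\mapsto(q(g_j))_j$ has a definable image $\Sigma\subseteq I^k$, by Lemma \ref{lem:sep}. It induces a bijection $S(\Upsilon)\to S(\Sigma)$. This bijection lifts specializations, because $\Upsilon$ is stable under places. So it is a homeomorphism.
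\end{proof}

The next proposition is the main step. It controls all relatively definable sets of a given degree by a single definable set.

\begin{prop}\label{prop:univ}
Fix $n$ and $d$, and let $r=\dim H_d$. There is an $F$-definable set $T\subseteq\mathrm M_r(\cO)\times\cO^n$ with the following property. Let $Z\subseteq\wh{\cO^n}$ be given by an $F$-definable condition on $p_d$, and let $W=\{w:N_w\in Z_d\}$. Then $H^*(Z;L)$ is a quotient of $H^*(T_W;L)$, where $T_W=T\cap(W\times\cO^n)$.
\end{prop}

\begin{proof}
Let $Y=\{(w,p):p_d=N_w\}$, and let $Y^\circ$ be the type-definable set with $S(Y^\circ)=\lambda(S(Y))$. By Proposition \ref{prop:fibre}, the fibre of $Y^\circ$ at $w$ is $Y^\circ_{N_w}$, formed over $F(w)$. The set $Y$ is stable under places, so $S(Y^\circ)$ is closed by Lemma \ref{lem:spec}(3). Hence $Y^\circ$ is the directed intersection of the $\vg$-closed $F$-definable sets $T$ containing it.

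Lemma \ref{lem:bc} applies to the projections of $Y$, of $Y^\circ$ and of these sets $T$ to the variable $w$, and to their restrictions over $W$. The fibres above $\tp(w/F)$ are the spectra over $F(w)$ of the fibres at $w$. So Proposition \ref{prop:fibre} and the Leray spectral sequence give
\[
H^*(Y^\circ_W;L)\simeq H^*(Y_W;L).
\]
The projection $S(Y_W)\to S(Z)$ has a spectral section. It is obtained by letting $w$ realize $\eta_{p_d}^{\otimes r}$ over a model of definition of $p$; see Lemmas \ref{lem:morley} and \ref{lem:spec}(2). Thus $H^*(Z;L)$ is a direct summand of $H^*(Y^\circ_W;L)$. It remains to find $T$ such that $H^*(T_W;L)\to H^*(Y^\circ_W;L)$ is onto for all $W$.

By the uniformity in Theorem \ref{thm:flow} and compactness, there is an $F$-pro-definable family $(h_w)_{w\in\mathrm M_r(\cO)}$ in which $h_w$ is as in Proposition \ref{prop:fibre} for $N_w$ over $F(w)$. No continuity in $w$ is required. Given a closed $T\supseteq Y^\circ$, consider
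\[
\{(w,x):h_w(x,t)\in\wh{T_w}\text{ for all }t,\text{ and }\Phi_w(x)_d=N_w\}.
\]
This set is definable and contains $Y^\circ$, so it contains a closed definable $T'\supseteq Y^\circ$. For every $w$, the map $\lambda h_w$ is a homotopy of pairs from the inclusion $(T'_w,Y^\circ_w)\to(T_w,Y^\circ_w)$ to a map with image in $Y^\circ_w$. This inclusion is therefore zero on relative cohomology.

Let $\mathcal K^q_T$ be the $q$-th direct image on $S(\mathrm M_r(\cO))$ of the constant sheaf $L$ on $S(T)\setminus S(Y^\circ)$, extended by zero to $S(T)$. By base change, its stalks are $H^q(T_w,Y_w^\circ;L)$, and its formation commutes with restriction to $W$. It vanishes for $q>n$ by \eqref{eq:cd}. We have just shown that $\mathcal K_T^q\to\mathcal K_{T'}^q$ is zero for all $q$.

Start with $T^0=\mathrm M_r(\cO)\times\cO^n$, and apply the passage from $T$ to $T'$ successively $n+1$ times. Call the result $T$. Each step is zero on the graded pieces of the Leray filtrations, and in each degree there are at most $n+1$ such pieces. So
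\[
H^*(T^0_W,Y_W^\circ;L)\to H^*(T_W,Y_W^\circ;L)
\]
is zero. The connecting map $H^*(Y^\circ_W;L)\to H^{*+1}(T_W,Y^\circ_W;L)$ factors through this map, so it is zero too. Hence $H^*(T_W;L)\to H^*(Y_W^\circ;L)$ is onto.
\end{proof}

\begin{thm}\label{thm:finite}
If $Z$ is relatively $F$-definable and $\cF$ is constructible, then $H^*(Z;\cF)$ is finitely generated.
\end{thm}

\begin{proof}
For constant sheaves, combine Remark \ref{rmk:red} with Propositions \ref{prop:def} and \ref{prop:univ}. A finite constructible partition of a spectral space can be refined by a finite filtration by closed constructible sets. So $\cF$ is an iterated extension of sheaves $L_{C\setminus C'}$, for various finitely generated $L$, with $C'\subseteq C$ closed and relatively definable. Conclude with the exact sequence $0\to L_{C\setminus C'}\to L_C\to L_{C'}\to0$.
\end{proof}

\begin{thm}\label{thm:inv}
Let $K\subseteq K'$ be algebraically closed, let $Z$ be relatively $K$-definable, and let $\varrho\colon S_{K'}(Z)\to S_K(Z)$ be the restriction map. For every sheaf $\cF$,
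\[
H^*(S_K(Z);\cF)\simeq H^*(S_{K'}(Z);\varrho^{-1}\cF).
\]
\end{thm}

\begin{proof}
We may regard $\cF$ as a sheaf of abelian groups. For finitely generated constant coefficients, use Theorem \ref{thm:finite} and Lemma \ref{lem:transfer}. The filtration in the previous proof and the five lemma give the constructible case. Every abelian sheaf on a spectral space is a filtered colimit of constructible ones, so Fact \ref{fact:spec}(2) completes the proof.
\end{proof}

\section{Definable intersections}\label{sec:comp}

\begin{nrmk}\label{rmk:closed}
Let $Z$ be relatively definable and closed in $\wh X(\UU)$. Each point of $\wh X\setminus Z$ has a neighbourhood $\wh{U_a}$ disjoint from $Z$. For a fixed formula defining $U_a$, disjointness from $Z$ is a definable condition on $a$. By compactness, finitely many formulas suffice. So $Z$ is the intersection of a definable family of sets $\wh{X\setminus U_a}$.
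\end{nrmk}

The homotopies of Theorem \ref{thm:flow} on $\cO^n$ are not constructed to preserve a definable intersection. We apply that theorem instead to the matrices representing its seminorms, and then average.

\begin{thm}\label{thm:comp}
Let $K$ be algebraically closed and $Z$ a definable intersection over $K$. Then $\lambda^*\colon H^*_\ind(Z;L)\to H^*(Z;L)$ is an isomorphism. These modules are finitely generated, invariant, and zero in degrees $>\dim V+m$.
\end{thm}

\begin{proof}
It suffices to prove the isomorphism when $K$ is maximally complete. Indeed, every model embeds in such a field. Theorem \ref{thm:finite} and Lemma \ref{lem:transfer} then give finiteness of $H^*_\ind$ over all models, hence its invariance, and hence the isomorphism in general. Vanishing follows from \eqref{eq:cd}.

So let $K$ be maximally complete. By Remark \ref{rmk:red}, assume $Z=\bigcap_{a\in D}\wh{X_a}\subseteq\wh{\cO^n}$. Fix $p\in Z$ and put $\alpha=p|K$. By Fact \ref{fact:spec}(2) and the Leray spectral sequence, it suffices to show that $\lambda^{-1}\gen(\alpha)$ has the cohomology of a point.

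Take $d$ so large that all the $X_a$ are defined by polynomials of degree $\leq d$. Let $B_d$ be the set of $N\in Z_d$ such that
\begin{equation}\label{eq:B}
\prod_jp(v_j)<\prod_lp(u_l)\ \Longrightarrow\ \prod_jN(v_j)<\prod_lN(u_l)
\end{equation}
for all finite families $v_j,u_l$ in $H_d(K)$. Each value $q^{\otimes k}(g)$ is a natural function of some $q_d$, so $S(Z)=\varprojlim S(Z_d)$. It follows that $\lambda^{-1}\gen(\alpha)=\varprojlim S(B_d)$. We show that each $S(B_d)$ has the cohomology of a point. Put $r=\dim H_d$ and $W=\{w\in\mathrm M_r(\cO):N_w\in Z_d\}$.

\smallskip\emph{Step 1: averaging preserves $Z_d$.}
For $q\in\wh W(E)$, define a seminorm over $E$ by $\bar q(v)=\max_jq((wv)_j)$, where $(wv)_j$ is viewed as a linear function of $w$. It is natural in $q$. We claim that $\bar q\in Z_d$.

Take $w\models q|E$, a point $z\in Z$ with $z_d=N_w$, and $c\models z|E$. Then $|g(c)|=\bar q(g)$ on $H_d(E)$. Proposition \ref{prop:fibre}, over $E$, gives a point $\tilde z$ with $\tilde z_d=\bar q$ and $\tilde z|E=z|E$. So $\tilde z\in\wh{X_a}$ for all $a\in D(E)$. This condition on $a$ depends only on $\bar q$, and is thus $E$-definable. It therefore holds on all of $D$. Hence $\tilde z\in Z$, which proves the claim.

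\smallskip\emph{Step 2: a homotopy in $B_d$.}
A finite-dimensional valued vector space over a maximally complete field has an orthogonal basis \cite[Chapter 12]{HHM}. So there is a basis $e$ of $H_d(K)$ with $p(\sum c_ie_i)=\max p(c_ie_i)$ for all $c_i\in K$.

Apply Theorem \ref{thm:flow} to $\mathrm M_r(\cO)$, in degree $1$, preserving $W$ and the absolute values of all entries of the vectors $we_i$. By Step 1, averaging gives a natural homotopy $\bar h$ from $W$ to $Z_d$. It starts at $w\mapsto N_w$ and satisfies
\begin{equation}\label{eq:sandwich}
N_w(v)\leq\bar h(w,t)(v)\leq\max_iN_w(c_ie_i)\qquad\text{for }v=\sum c_ie_i.
\end{equation}

Suppose that $N_w\in B_d$. The premise of \eqref{eq:B} remains true if each $v_j$ is replaced by one of its components $c_ie_i$. The conclusion for $N_w$ therefore holds for every choice of components. By \eqref{eq:sandwich}, $\bar h(w,t)$ then satisfies \eqref{eq:B}, so it lies in $B_d$. The end point $\bar\Phi(w)$ is split by Lemma \ref{lem:split}.

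On spectra, $w\mapsto N_w$ has the section $N\mapsto\eta_N^{\otimes r}|K$. So the identity of $H^*(S(B_d);L)$ is induced by a map $S(B_d)\to S(B_d)$ whose image consists of types of split seminorms.

\smallskip\emph{Step 3: these types have a common specialization.}
Choose $w$ with $N_w=p_d$, and put $N_0=\bar\Phi(w)\in B_d$. It is split, and it agrees with $p$ on $H_d(K)$ by \eqref{eq:sandwich}.

Let $N\in B_d$ be split. By \eqref{eq:B} and Lemma \ref{lem:values}, there is a place such that $N'$ agrees with $N_0$ on $H_d(K)$, after a suitable embedding of the target model in $\UU$ over $K$. A $K$-basis diagonalizing $N$ also diagonalizes $N'$. So $N'$ is split, and $N'=N_0$.

The map of Step 2 therefore factors through $\gen(\tp(N_0/K))\subseteq S(B_d)$. This space has a unique closed point, so it has the cohomology of a point. The same then holds for $S(B_d)$.
\end{proof}

\section{Relation with Berkovich spaces}

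For a definable set $X\subseteq V$, let $X^\an$ be the corresponding semi-algebraic subset of $V^\an$. It is compact exactly when $X$ is bounded and $\vg$-closed \cite[Sections 5.4 and 7]{CEY}.

\begin{thm}\label{thm:berk}
Let $K$ be algebraically closed and complete for a non-trivial real valuation. Let $(X_a)_{a\in D}$ be a non-empty $K$-definable family of bounded $\vg$-closed subsets of $V$, and let $Z=\bigcap_{a\in D}\wh{X_a}$. Then the topological sheaf cohomology satisfies
\[
H^*\Bigl(\bigcap_{a\in D(K)}X_a^\an;L\Bigr)\simeq H^*(Z;L).
\]
In particular, it is finitely generated, and the intersection has finitely many connected components.
\end{thm}

\begin{proof}
Let $X$ be bounded and $\vg$-closed. By Lemma \ref{lem:spec}(1), each point of $S(X)$ has a unique closed specialization, and the closed points are the real valuations. They form the space $X^\an$. So $H^*(X^\an;L)=H^*(X;L)$ by Fact \ref{fact:spec}(3). By continuity of cohomology on compact spaces, the left side of the theorem equals
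\[
\mathcal H(K)=\varinjlim_{B\subseteq D(K)\text{ finite}}H^*\Bigl(\bigcap_{a\in B}X_a;L\Bigr).
\]

Let $K'\supseteq K$ be algebraically closed and maximally complete, with value group $\mathbb R_{>0}$. Then $\wh V(K')=V_{K'}^\an$ \cite[Section 7]{CEY}. By model completeness, $Z(K')=\bigcap_{a\in D(K')}(X_a)_{K'}^\an$. The closed specialization of any point of $\lambda(S_{K'}(Z))$ lies in each $X_a$ with $a\in D(K')$, hence in $Z(K')$. So $Z(K')$ is the space of closed points of $\lambda(S_{K'}(Z))$. Fact \ref{fact:spec}(3) shows that restriction identifies $\mathcal H(K')$ with $H^*_\ind(Z;L)$ over $K'$.

It remains to descend to $K$. As in Lemma \ref{lem:transfer}, the following two statements about a class defined over $K$ are witnessed by finitely many parameters satisfying a formula over $K$:
\begin{itemize}
\item a class on a finite intersection of the $X_a$ vanishes on a smaller finite intersection;
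\item a class in $H^*_\ind(Z;L)$ extends to some finite intersection of the $X_a$.
\end{itemize}
Witnesses in $K'$ thus give witnesses in $K$. So $\mathcal H(K)\to H^*_\ind(Z;L)$ is bijective, and Theorem \ref{thm:comp} applies.
\end{proof}

\section{Tameness in families}

\begin{thm}\label{thm:fam}
Let $K$ be algebraically closed and $A$ a field. Let $(Z^s)_{s\in D}$ be a $K$-definable family of relatively definable subsets of $\wh{V\times\Gamma_\infty^m}$. Then $\dim_AH^*(Z^s;A)$ is bounded for $s\in D(K)$.
\end{thm}

\begin{proof}
The reductions of Remark \ref{rmk:red} do not depend on $s$. Neither does the degree $d$, nor therefore the set $T$ of Proposition \ref{prop:univ}. So it suffices to treat a definable family of definable subsets of a polydisc. By \cite[Proposition 11.7.1]{HL} and \cite[Sections 6.3 and 8]{CEY}, its members have the same cohomology as the members of a definable family of semi-linear sets, which we may embed in some $I^k$.

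The induction in Proposition \ref{prop:lin} has bounded depth. It bounds the total Betti number by a sum of boundedly many total Betti numbers of closed subsets of $I^k$. These closed sets belong to finitely many definable families, with parameters in extensions of the value group. For such families the Betti numbers are bounded, by invariance and definable triviality as in \cite[Section 8]{CEY}.
\end{proof}

We close with examples showing the limits of the main theorem.

\begin{expl}\label{ex}
(a) \emph{Finiteness fails for strict pro-definable sets.} Let $p^k\in\wh{\cO^2}$ be the image of $\eta_{0,1}$ under $x\mapsto(x,x^k)$, and let $\eta=\eta_{0,1}^{\otimes2}$. The points $p^k$ and $\eta$ agree on $H_d$ for $k>d$. So $Z=\{\eta\}\cup\{p^k:k\geq1\}$ is strict pro-definable, with finite images $Z_d$. Each $p^k$ is a closed point, isolated by $|y-x^k|<1$. Hence $H^0(Z;\mathbb Z)$ has infinite rank.

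(b) \emph{The two sites can have different cohomology.} Let $Z$ consist of the simple points of $\cO$ together with $\eta_{0,1}$. Its induced site is that of $\cO$, which is connected. The conditions $|x_1-x_2|<1$ and $x_1\neq x_2$ on $p^{\otimes2}$ disconnect its $\vg$-site.

(c) \emph{For general $Z$, there is no vanishing bound in terms of $\dim V$.} Let $W\subseteq\cO^k$ be definable. For $a\in W$, take the image of $\eta_{0,1}$ under $x\mapsto(x,\sum_{i=1}^ka_ix^i)$. These points form a relatively definable set $Z\subseteq\wh{\cO^2}$. The bijection $W\to Z$ and its inverse are natural, so $S(Z)\simeq S(W)$. If $W$ is the preimage of the boundary of a cube in $(0,1]^k$, then $H^{k-1}(Z;\mathbb Z)\neq0$.
\end{expl}

\begin{nrmk}
We have proved finiteness for the $\vg$-site of every relatively definable set, but for the induced site only in the case of definable intersections. We do not know whether $H^*_\ind(Z;L)$ is always finitely generated.
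\end{nrmk}

\end{document}
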